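\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CO}{\mathcal O}
\newcommand{\CR}{\mathcal R}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\ma}{\mathfrak a}
\newcommand{\mb}{\mathfrak b}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mn}{\mathfrak n}
\newcommand{\mq}{\mathfrak q}
\newcommand{\E}{\mathrm E}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}
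\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\surj}{\twoheadrightarrow}

\title[Zero cycles and Euler class groups]{Zero cycles and Euler class groups of certain real affine algebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a reduced real affine algebra of dimension $d\ge 2$ whose real points are not Zariski dense in any irreducible component of $\Spec(R)$. S.~Banerjee proved that the Euler class group $\E^d(R)$ and the weak Euler class group $\E^d_0(R)$ are canonically isomorphic to the Levine--Weibel Chow group $\CH_0(\Spec(R))$. We give a short proof that uses no $\mathrm K$-theory, no cancellation theorem and no theorem of Rojtman type. It rests on a length formula in $\E^d_0(R)$, which we deduce from Puiseux's theorem and the divisibility of the Picard group of a smooth affine complex curve.
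\end{abstract}

\maketitle

\section{Introduction}

This article gives a new proof of S.~Banerjee's comparison theorem for zero cycles on possibly singular real affine varieties \cite{Ban}. Throughout, $R$ is a reduced real affine algebra of dimension $d\ge2$ subject to the condition used in that paper:
\begin{enumerate}
\item[\textbf{P}.] Either no maximal ideal of $R$ is real, or the real maximal ideals intersect in an ideal of positive height.
\end{enumerate}
For instance, a reduced complex affine algebra satisfies \textbf{P} when it is viewed over $\BR$. So does $\BR[X_0,\ldots,X_d]/\gen{X_0^2+X_1^4}$.

\subsection{Zero cycles and Euler class groups}
The Euler class group detects whether an ideal of height $d$ is generated by $d$ elements. Identifying it with the Chow group turns this into a question of rational equivalence. The basic result over $\BR$ is due to S.~M.~Bhatwadekar and R.~Sridharan.

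\begin{theorem}[{\cite[Theorem 5.5]{BS99}}]
If $\Spec(A)$ is a smooth real affine variety of dimension $d\ge2$, then $\E^d_0(A)\cong\CH_0(\Spec(A))$.
\end{theorem}

A.~Asok and J.~Fasel \cite{AF} used motivic homotopy theory to extend this to infinite fields of characteristic $\neq2$. For singular varieties one takes the Chow group of M.~Levine and C.~Weibel \cite{LW}. In that setting the comparison was proved by A.~Krishna \cite{Kr} over algebraically closed fields, and by R.~Gupta and A.~Krishna \cite{GK} for geometrically reduced surfaces over infinite fields. The result we reprove is the following one; see \cite[Theorem 1.3, Corollary 3.5 and Theorem 3.10]{Ban}.

\begin{theorem}[Banerjee]\label{intro}
The canonical maps $\E^d(R)\to\E^d_0(R)\to\CH_0(\Spec(R))$ are isomorphisms. A product of distinct smooth maximal ideals of height $d$ whose cycle vanishes in $\CH_0(\Spec(R))$ is generated by $d$ elements.
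\end{theorem}

The proof in \cite{Ban} passes through $\mathrm K_0(R)$. It constructs projective modules by the method of Boraty\'nski and Murthy \cite{Mu}, and shows them to be free by a cancellation theorem of Suslin type. This introduces a factor $(d-1)!$, as in the comparisons of $\CH_0$ with $\mathrm K_0$ in \cite{GK} and \cite{Le}. The factor is removed with the Rojtman theorem for singular affine varieties \cite[Theorem 1.3]{Kr} and a result of Colliot-Th\'el\`ene and Scheiderer \cite{CS}.

We use none of these results. Instead we check directly that $x\mapsto(\mm_x)$ defines an inverse map. Rational equivalence is easily seen to be generated by the cycles of complete intersections, provided that non-reduced ones are allowed [Lemma \ref{ci}]. The real issue is therefore the \emph{length formula}
\[
(J)=\ell(R/J)\,(\mm_x)\quad\text{in }\E^d_0(R),
\]
for a local complete intersection $J$ supported at a smooth point $x$ [Proposition \ref{length}]. To prove it, we write the equations of $J$ as polynomials in local coordinates. By Puiseux's theorem, the formula holds for the ideal obtained by replacing the first coordinate with its $N$-th power, for a suitable $N$ [Lemma \ref{puiseux}]. We then choose the coordinates globally so that, at each of their common zeros other than $x$, the first one is an $N$-th power to high order. The formula holds at these other zeros, and it holds for the sum over all the zeros. Hence it holds at $x$. From the theory of Euler class groups we need only the two basic facts recalled in Theorem \ref{BS}.

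Several ingredients are borrowed. The link between rational equivalence and complete intersections goes back to \cite{MS}, \cite{We} and \cite{LW}, and we claim no novelty for Lemma \ref{ci}. The Picard group of a complete intersection curve is used in \cite{Mu} and \cite[Proposition 3.7]{Ban} to prove divisibility statements. Removing orientations at complex points by taking square roots is done in \cite[Lemma 3.4]{Ban}. Lemma \ref{puiseux} is modelled on the classical computations of intersection numbers of plane curves, by Puiseux expansions and from the axioms in \cite[\S3.3]{Fu69}. Substituting a row of functions into a polynomial system of parameters is the operation in Nori's question on unimodular rows \cite{MK}. Our contribution is the direct proof of the length formula. The separate results of \cite{Ban} on Mennicke symbols and $\mathrm K_1$-stability are not treated here.

\subsection{Notations}
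Put $X=\Spec(R)$. Let $U$ be the open set where $X$ is smooth of dimension $d$, and let $Y=X\setminus U$, so that $\dim Y\le d-1$. We do not assume that $X$ is equidimensional. For a closed point $x$ we write $\mm_x$ for its ideal and $\hO_x$ for its completed local ring. Length is denoted by $\ell$.

Condition \textbf{P} is used only through the following fact: \emph{every closed point of $U$ has residue field $\BC$}. Indeed, suppose that $U$ had a real point. By the implicit function theorem, the real points would be Zariski dense in the component through it. The intersection of the real maximal ideals would then lie in a minimal prime.

\section{Preliminaries}

In this section we record a form of Bertini's theorem and recall the groups to be compared.

\subsection{General position}
The following lemma is standard. A scheme of negative dimension is understood to be empty, and $q$ will be the origin unless we say otherwise.

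\begin{lemma}\label{gp}
Let $A$ be a real affine algebra, $\mb\subset A$ an ideal, $a\in A^r$ a row, and $q$ a closed point of $\BA^r_\BR$. Let finitely many reduced locally closed subschemes $W\subset\Spec(A)\setminus V(\mb)$ be given. One can change $a$ modulo $\mb$ so that, for each $W$, the fibre of $a\colon W\to\BA^r$ over $q$ has dimension at most $\dim W-r$, and is smooth if $W$ is smooth.
\end{lemma}

\begin{proof}
Let $\mb=\gen{b_1,\ldots,b_n}$. Consider the map $W\times(\BA^r)^n\to\BA^r$ given by $(w,\lambda)\mapsto a(w)+\sum_k b_k(w)\lambda_k$. The open sets $b_k\ne0$ cover $W$. Over each of them, a change of the variable $\lambda_k$ turns this map into a projection. Hence its fibre $W'$ over $q$ has dimension $\dim W+rn-r$, and is smooth if $W$ is. By the theorem on fibre dimension and generic smoothness, the fibres of $W'\to(\BA^r)^n$ have the required properties over a dense open set. Choose a real point $\lambda$ lying in all these open sets.
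\end{proof}

\subsection{Euler class groups}
We follow \cite[\S4 and \S6]{BS00}. Let $J\subset R$ be an ideal of height $d$ such that $J/J^2$ is generated by $d$ elements. A \emph{local orientation} of $J$ is a surjection $\omega\colon(R/J)^d\surj J/J^2$, taken up to the action of $\mathrm{SL}_d(R/J)$. The group $\E^d(R)$ is generated by the pairs $(J,\omega)$ with $J$ primary. For general $J$, the symbol $(J,\omega)$ denotes the sum over the primary components. The relations are $(J,\omega)=0$ whenever $\omega$ lifts to a surjection $R^d\surj J$.

The group $\E^d_0(R)$ is defined in the same way without orientations. Its relations are $(J)=0$ whenever $J$ is generated by $d$ elements. The unit ideal has class $0$ in both groups.

The next two facts hold for every noetherian $\mathbb Q$-algebra of dimension $d\ge 2$.

\begin{theorem}[Bhatwadekar--Sridharan]\label{BS}
Let $\omega$ be a local orientation of an ideal $J\subset R$ of height $d$.
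\begin{enumerate}[\quad(1)]
\item \cite[Theorem 4.2]{BS00} If $(J,\omega)=0$ in $\E^d(R)$, then $\omega$ lifts to a surjection $R^d\surj J$.
\item \cite[Lemmas 5.3 and 5.4]{BS00} If the determinant of $\alpha\in\mathrm{GL}_d(R/J)$ is a square, then $(J,\omega\alpha)=(J,\omega)$ in $\E^d(R)$.
\end{enumerate}
\end{theorem}

Let $x\in X$ be a closed point of height $d$, possibly singular. A system of parameters $a_1,\ldots,a_d$ of $\hO_x$ determines an $\mm_x$-primary ideal of $R$ and a local orientation of it. We denote the class of this pair by
\[
\{a_1,\ldots,a_d\}_x\in\E^d(R),
\]
and we set the symbol equal to $0$ if some $a_i$ is a unit. Every generator of $\E^d(R)$ is such a symbol. A symbol does not change when its entries are changed modulo a high power of $\mm_x$.

Two systems of parameters generating the same ideal differ by an invertible matrix. If $x\in U$, then every unit of $\hO_x$ is a square, because the residue field is $\BC$. So by Theorem \ref{BS}(2), \emph{a symbol at a point of $U$ depends only on the ideal generated by its entries}.

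\subsection{Chow groups}
We use the definition of \cite{LW} relative to $Y$, as in \cite{Ban}; a detailed account is in \cite[\S1]{Le}. Let $\CZ_0(X)$ be the free abelian group on the closed points of $U$. A \emph{Cartier curve} is a purely one-dimensional closed subscheme $C\subset X$ such that $C\cap Y$ is finite and $C$ is defined by a regular sequence at each point of $C\cap Y$.

Let $\CO_{C,Y}$ be the semilocal ring of $C$ at the set consisting of $C\cap Y$ and the generic points of $C$. For a unit $f$ of this ring put $\dv_C(f)=\sum m_i\dv(f|_{C_i})$, where the $C_i$ are the integral components of $C$ and the $m_i$ are their multiplicities. These cycles generate a subgroup $\CR_0(X)$, and $\CH_0(X)=\CZ_0(X)/\CR_0(X)$. The canonical map $\E^d_0(R)\to\CH_0(X)$ is the one sending $(\mm_x)$ to the class of $x$, for $x\in U$. Its existence and uniqueness will come out of the proof.

Call an ideal $J\subset R$ \emph{admissible} if $V(J)$ is a finite, possibly empty, subset of $U$ and $J/J^2$ is generated by $d$ elements. Its cycle is $[J]=\sum_x\ell(\CO_{X,x}/J\CO_{X,x})\,x\in\CZ_0(X)$. If $\gen{a_1,\ldots,a_d}$ is admissible, then the $a_i$ form a regular sequence at each of their common zeros. So \cite[Lemma A.2.7]{Fu} gives
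\begin{equation}\label{div}
[\gen{a_1,\ldots,a_d}]=\dv_\Gamma(a_d)
\end{equation}
whenever $\Gamma=V(a_1,\ldots,a_{d-1})$ has dimension at most one. Isolated points of $\Gamma$ contribute nothing to the right side.

\section{Zero cycles and complete intersections}

The main theorem is proved in this section after a series of lemmas. The first is a product rule for symbols.

\begin{lemma}\label{product}
Let $x\in X$ be a closed point of height $d$. Let $a=(a_1,\ldots,a_{d-1})$ be a row over $\hO_x$ and let $b,c\in\hO_x$ be such that $\gen{a,bc}$ has finite colength. Then
\[
\{a,bc\}_x=\{a,b\}_x+\{a,c\}_x .
\]
\end{lemma}

\begin{proof}
We may change $a,b,c$ modulo a high power $\mb$ of $\mm_x$, so we may take them in $R$. Apply Lemma \ref{gp} three times. First arrange that $\Gamma=V(a)\setminus\{x\}$ has dimension at most one and meets $Y$ in a finite set. Next arrange that $b$ has finitely many zeros on $\Gamma$, none of them in $Y$. Finally arrange that $c$ has finitely many zeros on $\Gamma$, none of them in $Y\cup V(b)$. The defining relations of $\E^d(R)$ give
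\[
\sum_y\{a,bc\}_y=\sum_y\{a,b\}_y=\sum_y\{a,c\}_y=0,
\]
where $y$ runs over $x$ and the zeros of $bc$ on $\Gamma$. Each $y\neq x$ lies in $U$, and one of $b,c$ is a unit at $y$. Since symbols at $y$ depend only on ideals, $\{a,bc\}_y=\{a,b\}_y+\{a,c\}_y$. Subtracting gives the same identity at $x$.
\end{proof}

\begin{corollary}\label{weak}
The canonical map $\E^d(R)\to\E^d_0(R)$ is an isomorphism.
\end{corollary}

\begin{proof}
Up to $\mathrm{SL}_d$, two systems of parameters generating the same ideal differ by a unit factor $c$ in the last entry. By Lemma \ref{product} they have the same symbol. Hence $(J,\omega)$ is independent of $\omega$, and $(J)\mapsto(J,\omega)$ is a well-defined inverse.
\end{proof}

We identify the two groups from now on. The next lemma describes rational equivalence.

\begin{lemma}\label{ci}
The group $\CR_0(X)$ is generated by the cycles $[I]$ of the admissible ideals $I$ that are generated by $d$ elements.
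\end{lemma}

\begin{proof}
Let $I=\gen{a_1,\ldots,a_d}$ be admissible. As $R$ is reduced, the non-Cohen--Macaulay locus of $X$ is a closed set of dimension at most $d-2$. By Lemma \ref{gp} with $\mb=\gen{a_d}$, we may assume that $V(a_1,\ldots,a_{d-1})$ misses this locus, has dimension at most one, and meets $Y$ in a finite set. Remove its isolated points and call the result $C$. At each closed point of $C$ the local ring of $X$ is Cohen--Macaulay of dimension $d$, so $a_1,\ldots,a_{d-1}$ is a regular sequence there. Thus $C$ is a Cartier curve, and $[I]=\dv_C(a_d)\in\CR_0(X)$ by \eqref{div}.

Conversely, let $C$ be a Cartier curve with ideal $I_C$, and let $f\in\CO_{C,Y}^*$. The components of $C$ that miss $Y$ can be treated separately, with their reduced structure. So we may assume that either every component of $C$ meets $Y$, or $C$ is integral and contained in $U$. Let $\Sigma$ be $C\cap Y$ in the first case, and one smooth closed point of $C$ in the second. Then $\Sigma$ meets every component of $C$, and $I_C$ is generated by $d-1$ elements at each point of $\Sigma$.

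Choose a row $a=(a_1,\ldots,a_{d-1})$ in $I_C$ that generates $I_C$ at all points of $\Sigma$. By Lemma \ref{gp} with $\mb=I_C\prod_{z\in\Sigma}\mm_z$, we may assume that $\Gamma=V(a)$ has dimension one and meets $Y$ in a finite set. The schemes $\Gamma$ and $C$ agree near $\Sigma$, hence near $C\cap Y$ and near the generic points of $C$. Therefore $\CO_{C,Y}$ is a direct factor of $\CO_{\Gamma,Y}$. Extend $f$ by $1$ on the other factor, and write the resulting unit as $u/v$, where $u,v\in R$ vanish at no point of $\Gamma\cap Y$ and at no generic point of $\Gamma$. The ideals $\gen{a,u}$ and $\gen{a,v}$ are admissible, and \eqref{div} gives
\[
\dv_C(f)=\dv_\Gamma(u/v)=[\gen{a,u}]-[\gen{a,v}].\qedhere
\]
\end{proof}

We turn to the length formula, beginning with its local part. Let $\Lambda=\BC[[T_1,\ldots,T_d]]$, with maximal ideal $\mn$. Here $d=1$ is allowed. Let $G_d$ be the abelian group with one generator $e(\ma)=e(a_1,\ldots,a_d)$ for each \emph{ideal} $\ma=\gen{a_1,\ldots,a_d}$ of finite colength, and with the relations
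\[
e(a_1,\ldots,a_{d-1},bc)=e(a_1,\ldots,a_{d-1},b)+e(a_1,\ldots,a_{d-1},c).
\]
Then $e(\Lambda)=0$, and $e$ is additive in every entry. Since systems of parameters of $\Lambda$ are regular sequences, colength defines a homomorphism $G_d\to\BZ$.

Let $\beta_n\colon\Lambda\to\Lambda$ be the substitution $T_1\mapsto T_1^n$. It makes $\Lambda$ a free module of rank $n$ over itself. Extension of ideals gives an endomorphism of $G_d$, also written $\beta_n$, which multiplies colength by $n$. We have $\beta_m\beta_n=\beta_{mn}$ and $\beta_ne(\mn)=n\,e(\mn)$.

\begin{lemma}\label{puiseux}
Let $\ma\subset\Lambda$ be a parameter ideal. There is an integer $N\ge1$ such that $\beta_ne(\ma)=n\,\ell(\Lambda/\ma)\,e(\mn)$ for every positive multiple $n$ of $N$.
\end{lemma}

\begin{proof}
Let $H$ be the set of $\xi\in G_d$ such that $\beta_n\xi\in\BZ\, e(\mn)$ for some $n$. It is a subgroup, and $\beta_n\xi\in H$ implies $\xi\in H$. It suffices to prove $H=G_d$, because the coefficient of $e(\mn)$ is determined by colength. We use induction on $d$, the case $d=1$ being clear. Write $\ma=\gen{a,a_d}$ with $a=(a_1,\ldots,a_{d-1})$, and put $B=\Lambda/\gen a$.

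\smallskip
\emph{Step 1. We may assume that $B$ is reduced and that $T_1$ is a non-zero divisor in $B$.} The ring $\Lambda$ is finite over the power series ring $\Lambda_0=\BC[[a_1,\ldots,a_d]]$. So there is a non-zero $\Delta\in\Lambda_0\cap T_1\Lambda$ such that $\Lambda[1/\Delta]$ is \'etale over $\Lambda_0[1/\Delta]$. After a linear change of the $a_i$ we have $\Delta(0,\ldots,0,a_d)\ne0$. Then $\Delta$ is a unit times a power of $a_d$ in $B$, so $\Delta$ and its factor $T_1$ are non-zero divisors in $B$. Moreover $B$ embeds in $B[1/\Delta]$, which is \'etale over $\BC((a_d))$ and hence reduced.

\smallskip
\emph{Step 2. We may assume that $a_d$ is a monic polynomial in $\BC[[T_1]][T_d]$.} By Step 1, $B$ is a finite torsion-free $\BC[[T_1]]$-algebra, generated by $T_2,\ldots,T_d$, and $B[1/T_1]$ is \'etale over $\BC((T_1))$. A general $\BC$-linear combination of $T_2,\ldots,T_d$ is a primitive element of this \'etale algebra. Linear changes of these variables commute with the $\beta_n$, so we may assume that $T_d$ is primitive. Then $T_1^ka_d=Q$ in $B$, for some $k\ge 0$ and some $Q\in\BC[[T_1]][T_d]$. Choose a monic $M\in\BC[[T_1]][T_d]$ that vanishes in $B$ and has larger degree than $Q$. Then $(M+T_1^k)a_d=M+Q$ in $B$, and so
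\[
e(a,a_d)=e(a,M+Q)-e(a,M+T_1^k).
\]
Both $M+Q$ and $M+T_1^k$ are monic.

\smallskip
\emph{Step 3. The induction.} By Puiseux's theorem there is an $m$ such that $\beta_m(a_d)$ is a product of factors $T_d-r$ with $r\in\BC[[T_1]]$. So it is enough to show that each generator of the form $\xi=e(b_1,\ldots,b_{d-1},T_d-r)$ lies in $H$. If $r(0)\ne0$, then $\xi=0$. Otherwise we substitute $r$ for $T_d$ in the $b_i$, and thus assume that $b_i\in\BC[[T_1,\ldots,T_{d-1}]]$. By induction, $\beta_ne(b_1,\ldots,b_{d-1})$ is a multiple of $e(T_1,\ldots,T_{d-1})$ in $G_{d-1}$ for some $n$. Adjoining the entry $T_d-\beta_n(r)$ defines a homomorphism $G_{d-1}\to G_d$, which takes these two elements to $\beta_n\xi$ and $e(\mn)$. Hence $\xi\in H$.
\end{proof}

To use this over $\BR$, put
\[
P=\BR[T_1,\ldots,T_{d-1},S],\qquad T_d=S^2+1,\qquad \mq=\gen{T_1,\ldots,T_d}\subset P.
\]
We identify $\Lambda$ with the completion of $P$ at $\mq$ by setting $S=i\sqrt{1-T_d}$. Note that every $\beta_n$ fixes $S$.

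\begin{lemma}\label{pullback}
Let $\varphi\colon P\to R$ be a homomorphism of $\BR$-algebras such that $V(\varphi(\mq)R)$ is a finite subset of $U$. For every parameter ideal $\ma\subset\Lambda$, the ideal $\varphi(\ma\cap P)R$ has class $0$ in $\E^d_0(R)$.
\end{lemma}

\begin{proof}
Since $\dim X=d>\dim Y$, there is a proper closed subset $W\subset\Spec(P)$ outside which the fibres of $X\to\Spec(P)$ are finite and contained in $U$. Choose $F_1,\ldots,F_d\in P$ that generate $\ma$. Apply Lemma \ref{gp} to $\Spec(P)\setminus\{\mq\}$ and $W\setminus\{\mq\}$, with $\mb$ a high power of $\mq$. We may then assume that
\[
\gen{F_1,\ldots,F_d}=(\ma\cap P)\,\mq_1\cdots\mq_r,
\]
where the $\mq_i\neq\mq$ are distinct maximal ideals outside $W$. Extend this factorization to $R$. The factors become pairwise comaximal admissible ideals. Their product is generated by $d$ elements. So is each $\varphi(\mq_i)R$, because every maximal ideal of the polynomial ring $P$ is generated by $d$ elements. The remaining factor therefore has class $0$.
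\end{proof}

We can now prove the length formula.

\begin{proposition}\label{length}
Let $x\in U$ be a closed point and let $J$ be an admissible $\mm_x$-primary ideal. Then $(J)=\ell(R/J)\,(\mm_x)$ in $\E^d_0(R)$.
\end{proposition}

\begin{proof}
\emph{Step 1. A complex curve through $x$.} Lift a square root of $-1$ in $R/\mm_x$ to $j\in R$. After adding an element of $\mm_x$ to $j$ if necessary, we have $j^2+1\notin\mm_x^2$. Choose $t,t_2,\ldots,t_{d-1}\in R$ which, together with $j^2+1$, form a regular system of parameters at $x$. By the Chinese remainder theorem we may assume that the row $\rho=(t_2,\ldots,t_{d-1},j)$ vanishes on $Y$. Then
\[
L=V(t_2,\ldots,t_{d-1},j^2+1)
\]
is contained in $U$, and it is the fibre of $\rho\colon X\to\BA^{d-1}_\BR$ over a closed point $q$. Apply Lemma \ref{gp} to $U\setminus\{x\}$, with $\mb=\mm_x^2\cap I_Y$, where $I_Y$ is the ideal of $Y$. We may then assume that $L$ is a smooth curve. Since $j^2=-1$ on $L$, it is a smooth affine curve over $\BC$. The Picard group of each of its components is a quotient of a Jacobian, so $\Pic(L)$ is divisible.

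Let $y\in L$ be a closed point, and let $s_y\in\hO_y$ restrict to a uniformizer of $L$ at $y$. Then $T_1\mapsto s_y$ and $(T_2,\ldots,T_{d-1},S)\mapsto\rho$ define an isomorphism $\iota_y\colon\Lambda\to\hO_y$. By Lemma \ref{product}, it induces a homomorphism $G_d\to\E^d_0(R)$ that takes $e(\mn)$ to $(\mm_y)$. At $x$ we take $s_x=t$ and put $\ma=\iota_x^{-1}(J\hO_x)$. Let $N$ be the integer given by Lemma \ref{puiseux} for $\ma$, and fix $k_x$ with $\mm_x^{k_x-1}\subset J$.

\smallskip
\emph{Step 2. There is a $g\in\CO(L)$ with finitely many zeros, such that $g\equiv t \pmod{\mm_x^{k_x}}$ on $L$ and all zeros of $g$ other than $x$ have order divisible by $N$.} By the divisibility of $\Pic(L)$, there are a rational function $g_0$ and a divisor $D$ on $L$ with $\dv(g_0)=x+ND$. The order of $t/g_0$ at $x$ is divisible by $N$, so $t/g_0=w^N$ for some $w\in\BC((t))$. By the approximation theorem for Dedekind rings, there is a rational function $h$, non-zero on every component of $L$, which is as close to $w$ at $x$ as we wish and is such that $\dv(h)+D$ is effective away from $x$. Take $g=g_0h^N$.

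\smallskip
\emph{Step 3. Two relations.} Let $Z\subset L$ be the zero set of $g$, and put $n_y=\ord_y(g)$ for $y\in Z$. Thus $n_x=1$, and $N$ divides $n_y$ for $y\ne x$. For each $y\in Z\setminus\{x\}$, the function $g$ is the $n_y$-th power of a uniformizer of $\hO_{L,y}$. Let $s_y\in\hO_y$ be a lift of this uniformizer, and choose $k_y$ with $\mm_y^{k_y-1}\hO_y\subset\iota_y\beta_{n_y}(\ma)\hO_y$. There is a $\tau\in R$ with
\[
\tau|_L=g\qquad\text{and}\qquad \tau\equiv s_y^{n_y}\pmod{\mm_y^{k_y}}\quad\text{for all }y\in Z,
\]
because these prescriptions agree on the intersection of $L$ with each $V(\mm_y^{k_y})$.

Define $\varphi\colon P\to R$ by $T_1\mapsto\tau$ and $(T_2,\ldots,T_{d-1},S)\mapsto\rho$. Then $V(\varphi(\mq)R)=Z$. At each $y\in Z$, the maps $\varphi$ and $\iota_y\beta_{n_y}$ from $P$ to $\hO_y$ agree modulo $\mm_y^{k_y}$. By the choice of $k_y$ and Nakayama's lemma,
\[
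\varphi(\ma\cap P)\hO_y=\iota_y\beta_{n_y}(\ma)\hO_y
\qquad\text{and}\qquad
\varphi(\mq)\hO_y=\iota_y\beta_{n_y}(\mn)\hO_y .
\]
At $y=x$ these ideals have classes $(J)$ and $(\mm_x)$. At $y\ne x$ they have classes $n_y\,\ell(R/J)(\mm_y)$ and $n_y(\mm_y)$, by Lemma \ref{puiseux}. So Lemma \ref{pullback}, applied to $\ma$ and to $\mn$, gives
\[
(J)+\ell(R/J)\sum_{y\in Z\setminus\{x\}}n_y(\mm_y)=0
\qquad\text{and}\qquad
(\mm_x)+\sum_{y\in Z\setminus\{x\}}n_y(\mm_y)=0.
\]
Subtracting $\ell(R/J)$ times the second relation from the first proves the proposition.
\end{proof}

The main theorem follows. It contains Theorem \ref{intro}, since a product of distinct smooth maximal ideals of height $d$ is admissible.

\begin{theorem}\label{main}
The canonical maps $\E^d(R)\to\E^d_0(R)\to\CH_0(X)$ are isomorphisms. An admissible ideal $J$ is generated by $d$ elements if and only if $[J]=0$ in $\CH_0(X)$.
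\end{theorem}

\begin{proof}
The first map is an isomorphism by Corollary \ref{weak}. Define $\sigma\colon\CZ_0(X)\to\E^d_0(R)$ by $\sigma(x)=(\mm_x)$. Proposition \ref{length} says that $\sigma[J]=(J)$ for every admissible $J$. By Lemma \ref{ci}, $\sigma$ therefore factors through $\CH_0(X)$. For an admissible $J$ we now have
\begin{equation}\label{equiv}
\sigma[J]=0\iff J\text{ is generated by $d$ elements}\iff[J]\in\CR_0(X).
\end{equation}
Indeed, the first condition implies the second by Corollary \ref{weak} and Theorem \ref{BS}(1). The second implies the third by Lemma \ref{ci}, and we have just seen that the third implies the first.

Let $(J)$ be a generator of $\E^d_0(R)$, supported at a possibly singular point $x$. Choose $a_1,\ldots,a_d\in J$ that generate $J$ at $x$. By Lemma \ref{gp} with $\mb=J^2$, we may assume that $\gen{a_1,\ldots,a_d}=J\cap K$, where $K$ is admissible and comaximal with $J$. Then $(J)=-\sigma[K]$, so $\sigma$ is surjective.

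Applied to $J=\mm_x$ with $x\in U$, the same construction and Lemma \ref{ci} show that $-x$ is rationally equivalent to the effective cycle $[K]$. So every class in $\CH_0(X)$ is represented by an effective cycle $\sum n_xx$. Such a cycle equals $[J]$ for an admissible $J$: at $x$, take the ideal $\gen{s_1^{n_x},s_2,\ldots,s_d}$, where $s_1,\ldots,s_d$ is a regular system of parameters. By \eqref{equiv}, $\sigma$ is injective on $\CH_0(X)$.

Thus $\sigma\colon\CH_0(X)\to\E^d_0(R)$ is an isomorphism. Its inverse sends $(\mm_x)$ to the class of $x$, and so it is the canonical map.
\end{proof}

\subsection{Consequences}
The groups attached to a complex affine algebra do not change when the algebra is viewed over $\BR$. So we also recover the complex case of Krishna's comparison theorem \cite{Kr}, without the torsion theorem from which it was derived there.

\begin{corollary}
If $A$ is a reduced complex affine algebra of dimension $d\ge2$, then $\E^d(A)\cong\E^d_0(A)\cong\CH_0(\Spec(A))$.
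\end{corollary}

\begin{remark}
The argument neither uses nor reproves the fact that $\CH_0(X)$ is torsion free \cite[Corollary 3.11]{Ban}. It also does not settle the comparison for arbitrary reduced real affine algebras, which is asked for in \cite[Question 1.2]{Ban}. Both Lemma \ref{puiseux} and Step 2 of Proposition \ref{length} need the residue field to be $\BC$.
\end{remark}

\end{document}
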